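\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
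\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harris--Luck irrelevance via zero modes]{Harris--Luck irrelevance in the 2d quasi-periodic Ising model via zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gallone and Mastropietro that a weak Diophantine modulation of the couplings of the 2D Ising model does not change the critical behavior of the energy correlations. Newton's method produces the critical temperature together with two quasi-periodic zero modes of the fermionic operator. After conjugation by these modes, the propagator is given by a geometrically convergent series whose first term contains the whole leading asymptotics. No multiscale expansion is needed. The proof also gives exponential, rather than stretched exponential, decay away from criticality, and a remainder $O(|\bx|^{-3})$ at criticality.
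\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Universality and quasi-periodic disorder}
Critical exponents are expected to survive most small changes of a microscopic Hamiltonian. The planar Ising model is a natural place to test this expectation, because Onsager's solution \cite{O} provides the unperturbed values. For weak translation invariant perturbations, the stability of the energy correlations has been proved by fermionic Renormalization Group methods, see \cite{GGM} and the references there.

When the couplings vary in space, the answer depends on how much they fluctuate over a correlation length. For independent random couplings Harris \cite{H} predicted irrelevance if $d\nu>2$, where $\nu$ is the correlation length exponent; the planar Ising model is a borderline case. Luck \cite{L} adapted the argument to deterministic aperiodic couplings. A weak and smooth quasi-periodic modulation has bounded fluctuations and should therefore be irrelevant. Strong modulations behave differently \cite{CCL}.

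The prediction for weak modulations was proved by Gallone and Mastropietro \cite{GM}. The obstacle is a small-divisor problem, which they solve by a multiscale expansion in renormalized graphs. In this paper we prove their theorem, with sharper bounds, by a change of variables which makes the ordinary perturbation series converge.

\subsection{Main result}
Let $\be_0=(1,0)$, $\be_1=(0,1)$ and $\TT^2=(\RR/2\pi\ZZ)^2$. To a bond $b=(\bx,j)$, with $\bx=(x_0,x_1)$ and $j\in\{0,1\}$, we associate $\sigma_b=\sigma_\bx\sigma_{\bx+\be_j}$, where $\sigma_\bx=\pm1$. The Hamiltonian is
\begin{equation}\label{ham}
H=-\sum_{\bx\in\Lambda_i}\sum_{j=0,1}J^{(j)}_\bx\sigma_\bx\sigma_{\bx+\be_j},\qquad
J^{(j)}_\bx=J^{(j)}\big(1+\lambda\phi^{(j)}(\Omega_i\bx+\theta_j)\big),
\end{equation}
under the following assumptions.
\begin{enumerate}
\item $J^{(0)},J^{(1)}>0$, and the phases $\theta_0,\theta_1\in\TT^2$ are arbitrary.
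\item The functions $\phi^{(j)}(\vartheta)=\sum_{\bn\in\ZZ^2}\hat\phi^{(j)}_\bn e^{\ii\bn\cdot\vartheta}$ are real, and $|\hat\phi^{(j)}_\bn|\le Ae^{-\eta|\bn|}$ for some $A,\eta>0$.
\item The frequencies $\omega_0,\omega_1$ are Diophantine: for some $c_0>0$ and $\tau\ge1$,
\[
\dist(2\pi\omega_jn,2\pi\ZZ)\ge c_0|n|^{-\tau}\qquad(n\in\ZZ\setminus\{0\},\ j=0,1).
\]
We put $\Omega=2\pi\diag(\omega_0,\omega_1)$ and $\Omega_i=2\pi\diag(\omega_{0,i},\omega_{1,i})$, where $\omega_{j,i}=p_{j,i}/L_{j,i}$ are the continued fraction approximants of $\omega_j$.
\item $\Lambda_i$ is the centered $L_{0,i}\times L_{1,i}$ box with periodic boundary conditions, and $L_{1,i}/L_{0,i}$ has a limit in $(0,\infty)$.
\end{enumerate}
The truncated energy correlation at inverse temperature $\beta>0$ is
\[
S_i(b_1,b_2)=\langle\sigma_{b_1}\sigma_{b_2}\rangle_i-\langle\sigma_{b_1}\rangle_i\langle\sigma_{b_2}\rangle_i,\qquad b_1=(\bx_1,j_1),\quad b_2=(\bx_2,j_2),
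\]
where $\langle\cdot\rangle_i$ is the Gibbs average in $\Lambda_i$.

\begin{remark}
In \cite{GM} the Fourier series of $\phi^{(j)}$ is cut at $|n_0|\approx L_{0,i}/2$, $|n_1|\approx L_{1,i}/2$. By (2) and (4), this changes $H$ by $O(|\Lambda_i|e^{-cL_{0,i}})=o(1)$, uniformly in the spins. It therefore changes $S_i$ by $o(1)$, and the theorem below holds for both definitions.
\end{remark}

For $\lambda=0$ the critical point $\beta_c$ is determined by $\sinh(2\beta_cJ^{(0)})\sinh(2\beta_cJ^{(1)})=1$. With $\bar t_j=\tanh(\beta_cJ^{(j)})$, the unperturbed amplitudes and velocities are
\[
Z_j=\frac{(1-\bar t_j^2)(1+\bar t_{1-j})}{2\pi},\qquad v_j=\sqrt{\bar t_{1-j}(1-\bar t_j^2)} .
\]

\begin{theorem}\label{main}
Assume (1)--(4). There are $\lambda_0,C,\kappa>0$ such that, for $|\lambda|<\lambda_0$, there exist $\beta_c(\lambda)>0$, $v_j(\lambda)\in\mathbb C$ and real analytic functions $Z_j(\lambda,\cdot):\TT^2\to\RR$, with
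\[
|\beta_c(\lambda)-\beta_c|+|v_j(\lambda)-v_j|+\sup_\vartheta|Z_j(\lambda,\vartheta)-Z_j|\le C|\lambda|,
\]
for which the following holds.
\begin{enumerate}
\item For every $\beta\ne\beta_c(\lambda)$ the limit $S(b_1,b_2)=\lim_{i\to\infty}S_i(b_1,b_2)$ exists.
\item For every $\beta\neq\beta_c(\lambda)$, with $\mu=\min\{1,|\beta-\beta_c(\lambda)|\}$,
\begin{equation}\label{decay}
|S(b_1,b_2)|\le Ce^{-\kappa\mu|\bx_1-\bx_2|},\qquad
|S(b_1,b_2)|\le Ce^{-\kappa(|\beta-\beta_c(\lambda)||\bx_1-\bx_2|)^{1/2}} .
\end{equation}
\item For $\bx=\bx_1-\bx_2\ne0$,
\begin{equation}\label{crit}
\lim_{\beta\to\beta_c(\lambda)}S(b_1,b_2)=Z_{j_1}(\lambda,\Omega\bx_1)\,Z_{j_2}(\lambda,\Omega\bx_2)\,g_+(\bx)g_-(\bx)+R(b_1,b_2),
\end{equation}
where $g_+(\bx)=(v_1(\lambda)x_1+\ii v_0(\lambda)x_0)^{-1}$, $g_-=\overline{g_+}$ and $|R(b_1,b_2)|\le C|\bx|^{-3}$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
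\begin{enumerate}
\item The main theorem of \cite{GM} has only the second bound in \eqref{decay}, and the remainder obtained there is $O(|\bx|^{-9/4})$. The bounded functions which appear in that statement are $\beta_c(\lambda)-\beta_c$, $(v_j(\lambda)-v_j)/\lambda$ and $(Z_j(\lambda,\cdot)-Z_j)/\lambda$.
\item In \cite{GM} the leading term is printed with $g_-(-\bx)=-g_-(\bx)$. For real amplitudes the sign must be as in \eqref{crit}, since $S\ge0$ by Griffiths' inequality. For $\lambda=0$ and $J^{(0)}=J^{(1)}$, the leading term in \eqref{crit} is the classical $1/(\pi^2|\bx|^2)$.
\end{enumerate}
\end{remark}

\subsection{Sketch of the proof}
The energy correlation is a quadratic expression in the inverse of a real antisymmetric operator $D$ on $\ell^2(\ZZ^2;\mathbb C^2)$ (Section \ref{sec:grass}). For $\lambda=0$ and $\beta=\beta_c$, the operator $D$ annihilates the constants, and its inverse has a singularity $1/|\bk|$ in momentum space. The modulation shifts momenta by $\Omega\bn$, so the perturbation series contains long products of large factors $1/|\bk+\Omega\bn|$.

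We first find $\beta_c(\lambda)$ and a quasi-periodic $2\times2$ matrix $U$, close to the identity, with $DU=0$ (Section \ref{sec:zero}). Antisymmetry reduces the four solvability conditions of this equation to one, which fixes the temperature.

The operator $K=U^TDU$ annihilates the constants and is again antisymmetric. Hence its matrix element between the momenta $\bk$ and $\bk+\Omega\bn$ vanishes when \emph{either} of them is zero. Expand $K^{-1}$ around the average of $K$ (Section \ref{sec:prop}). One zero of each vertex cancels the singularity of a neighboring propagator, so the series converges geometrically. The other zero of the first vertex cancels the one remaining singularity, at the price of a single small divisor. Every term except the first thus has a bounded symbol, and is $O(|\bx|^{-2})$ in position space. The theorem follows by computing the trace of a $2\times2$ matrix (Section \ref{sec:energy}).

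\subsection{Comparison with previous results}
To our knowledge, \cite{GM} contains the only earlier proof of the theorem. We start from the same classical Grassmann formula and use none of the estimates of that paper. The scale decomposition, the cluster bounds, the renormalization operator and the flow equations have no counterpart here. The renormalized velocities are read off from the average of $K$, and the amplitudes are explicit local expressions in $U$. The comparison of the four fermionic boundary conditions is replaced by a positivity bound. On the other hand, we rely on the action being quadratic, whereas the Renormalization Group is also suited to non-integrable interactions.

Several ingredients have a history. Two-component Grassmann actions obtained by a local integration are due to Plechko \cite{P}. Ground states of scalar quasi-periodic operators were constructed by KAM methods by Kozlov \cite{K}. Dividing by an approximate solution, so that the linearized equation loses its term of order zero, is a familiar device in KAM theory \cite{Mo,SZ}. Series of products of singular multipliers are used in perturbative homogenization, for example in \cite{B}.

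For periodic Ising models, criticality is equivalent to the existence of periodic zero modes \cite{CD}, and such modes define Chelkak's s-embeddings \cite{C}. Mahfouf \cite{Ma} has recently identified the scaling limit of the energy correlations on general non-degenerate s-embeddings. That result takes the embedding as given and has an $o(1)$ error. It does not locate $\beta_c(\lambda)$ or give the bounds of Theorem \ref{main}. What we add to these ideas is the construction of the zero modes in the quasi-periodic case, and the use of the two zeros of each vertex.

\smallskip
Below, $C$ and $c$ are positive constants depending only on $J^{(j)},A,\eta,c_0,\tau$, and $\lambda_0$ is decreased finitely many times. For a matrix, $|\cdot|$ is the operator norm. For $\bk\in\TT^2$, $|\bk|$ is the distance from $0$, so that
\begin{equation}\label{dio}
|\Omega\bn|\ge c|\bn|^{-\tau}\qquad(\bn\in\ZZ^2\setminus\{0\}).
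\end{equation}

\section{Grassmann representation}\label{sec:grass}

\subsection{A two-component action}
For $b=(\bx,j)$ let $t_b=t^{(j)}_\bx=\tanh(\beta J^{(j)}_\bx)$. This is positive for small $\lambda$. The partition function is $2^{|\Lambda_i|}\prod_b\cosh(\beta J^{(j)}_\bx)$ times $\cZ=\sum_P\prod_{b\in P}t_b$, where $P$ runs over the even subgraphs of the torus. Differentiating with respect to the couplings, and writing $\partial_b=\partial/\partial t_b$, we get for $b_1\ne b_2$
\begin{equation}\label{der}
\langle\sigma_b\rangle_i=t_b+(1-t_b^2)\partial_b\log\cZ,\qquad
S_i(b_1,b_2)=(1-t_{b_1}^2)(1-t_{b_2}^2)\,\partial_{b_1}\partial_{b_2}\log\cZ ,
\end{equation}
while $S_i(b,b)=1-\langle\sigma_b\rangle_i^2$.

We use the classical four-Pfaffian formula, valid for arbitrary weights $t_b$ (see \cite{MW,S} and \cite[Section 1.2]{GGM}):
\begin{equation}\label{four}
\cZ=\frac12\sum_{\alpha\in\{\pm1\}^2}\pm\cZ_\alpha,\qquad
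\cZ_\alpha=\int\prod_{\bx\in\Lambda_i}d\bar H_\bx dH_\bx d\bar V_\bx dV_\bx\;e^{\sum_\bx\mathcal S_\bx}.
\end{equation}
The signs do not depend on the weights, the Grassmann variables are multiplied by $\alpha_j$ under translation by $L_{j,i}\be_j$, and
\[
\mathcal S_\bx=t^{(1)}_\bx\bar H_\bx H_{\bx+\be_1}+t^{(0)}_\bx\bar V_\bx V_{\bx+\be_0}
+\bar H_\bx H_\bx+\bar V_\bx V_\bx+\bar V_\bx\bar H_\bx+V_\bx\bar H_\bx+H_\bx\bar V_\bx+V_\bx H_\bx .
\]
Expand $\cZ_\alpha$ in the weights. The integral at a site is $\pm1$ if an even number of the chosen bonds meet there, and $0$ otherwise. Hence $\cZ_\alpha=\sum_P\pm\prod_{b\in P}t_b$, and
\begin{equation}\label{pos}
|\cZ_\alpha|\le\cZ .
\end{equation}

Put $X=H_\bx-V_\bx+t^{(1)}_\bx H_{\bx+\be_1}$ and $Y=V_\bx-H_\bx+t^{(0)}_\bx V_{\bx+\be_0}$. Then
\[
\mathcal S_\bx=(\bar V_\bx-X)(\bar H_\bx+Y)+XY+V_\bx H_\bx ,
\]
so the barred variables can be shifted and integrated out. We obtain $\cZ_\alpha=\pm\Pf D^{(i,\alpha)}$, where the antisymmetric matrix $D=D^{(i,\alpha)}$ is defined, with $\psi_\bx=(H_\bx,V_\bx)^T$, by
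\begin{multline}\label{action}
\frac12\sum_{\bx,\by}\psi_\bx^TD(\bx,\by)\psi_\by=\sum_\bx\Big[-H_\bx V_\bx\\
+(H_\bx-V_\bx)\big(t^{(0)}_\bx V_{\bx+\be_0}+t^{(1)}_\bx H_{\bx+\be_1}\big)+t^{(0)}_\bx t^{(1)}_\bx H_{\bx+\be_1}V_{\bx+\be_0}\Big].
\end{multline}
The same formula defines operators on $\ell^2(\ZZ^2;\mathbb C^2)$. We write $D^{(i)}$ for the one with the periodic couplings \eqref{ham}, and $D=D_\beta$ for the one with $\Omega_i$ replaced by $\Omega$. For $\lambda=0$ we write $D^0_\beta$.

\subsection{The unperturbed operator}
With $t_j=\tanh(\beta J^{(j)})$, the symbol $d_\beta(\bk)=\sum_\bz D^0_\beta(0,\bz)e^{\ii\bk\cdot\bz}$ is
\[
d_\beta(\bk)=\begin{pmatrix}2\ii t_1\sin k_1&(1+t_0e^{\ii k_0})(1+t_1e^{-\ii k_1})-2\\
2-(1+t_0e^{-\ii k_0})(1+t_1e^{\ii k_1})&-2\ii t_0\sin k_0\end{pmatrix}.
\]
Let $m(\beta)=(1+t_0)(1+t_1)-2$ and $E=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $d_\beta(0)=m(\beta)E$ and
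\begin{equation}\label{det}
\det d_\beta(\bk)=m(\beta)^2+2t_0(1-t_1^2)(1-\cos k_0)+2t_1(1-t_0^2)(1-\cos k_1).
\end{equation}
We have $m'>0$ and $m(\beta_c)=0$. For $\beta$ near $\beta_c$, the determinant is at least $c(m^2+|\bk|^2)$ and the entries are $O(|m|+|\bk|)$. For all other $\beta$, the determinant is at least $c$ and the entries are bounded. Therefore
\begin{equation}\label{free}
|d_\beta(\bk)^{-1}|\le\frac{C}{\min\{1,|\beta-\beta_c|\}+|\bk|}\qquad(\beta>0).
\end{equation}

\subsection{The thermodynamic limit}

\begin{lemma}\label{lem:limit}
Fix $\beta$. Suppose that $D$ and $D^{(i)}$, for large $i$, have inverses $G$ and $G^{(i)}$ whose kernels decay exponentially, uniformly in $i$. Then $S=\lim_iS_i$ exists and, for $\bx_1\ne\bx_2$,
\begin{equation}\label{loop}
S(b_1,b_2)=-\tfrac12(1-t_{b_1}^2)(1-t_{b_2}^2)\tr\big(G\,\partial_{b_1}D\,G\,\partial_{b_2}D\big).
\end{equation}
\end{lemma}

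\begin{proof}
The entries of $D^{(i)}$ are bounded and converge to those of $D$. By dominated convergence, $G^{(i)}-G=G^{(i)}(D-D^{(i)})G$ tends to $0$ entrywise. By the method of images $D^{(i,\alpha)}$ is invertible, and its inverse has kernel
\[
\sum_{\bn\in\ZZ^2}\alpha_0^{n_0}\alpha_1^{n_1}G^{(i)}\big(\bx,\by+(n_0L_{0,i},n_1L_{1,i})\big).
\]
This tends to $G(\bx,\by)$ for each $\alpha$. Now $\partial_b\log|\Pf M|=\frac12\tr(M^{-1}\partial_bM)$ for an invertible antisymmetric $M$. It follows that $\partial_b\cZ_\alpha/\cZ_\alpha$ and $\partial_{b_1}\partial_{b_2}\cZ_\alpha/\cZ_\alpha$ have limits independent of $\alpha$.

By \eqref{four}, the corresponding ratios for $\cZ$ are linear combinations of these, with coefficients $\pm\cZ_\alpha/2\cZ$. The coefficients sum to $1$ and are bounded by \eqref{pos}. So the ratios for $\cZ$ have the same limits, and
\[
\partial_{b_1}\partial_{b_2}\log\cZ\longrightarrow\tfrac12\tr(G\,\partial_{b_1}\partial_{b_2}D)-\tfrac12\tr(G\,\partial_{b_1}D\,G\,\partial_{b_2}D).
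\]
By \eqref{action}, $\partial_{b_1}\partial_{b_2}D=0$ if $\bx_1\ne\bx_2$. The lemma follows from \eqref{der}.
\end{proof}

\section{Zero modes and the critical temperature}\label{sec:zero}

\subsection{Quasi-periodic operators}
Let $\cA_r$ be the Banach algebra of $2\times2$ matrix functions on $\TT^2$ with norm $\|f\|_r=\sum_\bn|\hat f_\bn|e^{r|\bn|}$. We write $\langle f\rangle=\hat f_0$ for the mean and $\one$ for the constant identity matrix.

We consider operators with kernel $K(\bx,\bx+\bz)=K_\bz(\Omega\bx)$, where $K_\bz\in\cA_r$ and $K_\bz=0$ unless $|z_0|,|z_1|\le1$. Their norm is $\|K\|_r=\sum_\bz\|K_\bz\|_r$, and they act on $\cA_r$ by
\[
(Kf)(\vartheta)=\sum_\bz K_\bz(\vartheta)f(\vartheta+\Omega\bz).
\]
Antisymmetry of $K$ means $K_\bz(\vartheta)^T=-K_{-\bz}(\vartheta+\Omega\bz)$. By a translation of $\vartheta$ it implies
\begin{equation}\label{parts}
\langle Kf\rangle=-\langle(K\one)^Tf\rangle .
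\end{equation}
In particular, $\langle K\one\rangle$ is then a multiple of $E$. For $U\in\cA_r$, the operator $U^TKU$ has coefficients $U(\vartheta)^TK_\bz(\vartheta)U(\vartheta+\Omega\bz)$, and it is antisymmetric if $K$ is.

Set $\rho=\eta/4$, so that $\|\phi^{(j)}\|_{2\rho}\le C$. The function $u\mapsto\tanh(\beta J^{(j)}(1+u))$ is analytic and bounded on $|u|\le1/4$, uniformly in the sector $|\arg\beta|<\pi/8$. Substitute $u=\lambda\phi^{(j)}(\cdot+\theta_j)$ in its Taylor series. We find that $D_\beta$ is an operator of the above type, analytic in $\beta$, and that throughout the sector
\begin{equation}\label{sector}
\|D_\beta\|_{2\rho}\le C,\qquad\|D_\beta-D^0_\beta\|_{2\rho}\le C|\lambda|,\qquad
\|D^0_{\beta(1+u)}-D^0_\beta\|_{2\rho}\le C|u|\quad(|u|\le\tfrac18).
\end{equation}
By Cauchy's estimate, the same bounds hold for the first two $\beta$-derivatives near $\beta_c$.

\subsection{The linearized equation}
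Let $\nabla_\bz f=f(\cdot+\Omega\bz)-f$. For an operator $K$ we define
\[
\cL f=\sum_\bz K_\bz\nabla_\bz f=Kf-(K\one)f .
\]

\begin{lemma}\label{lem:lin}
Let $\rho\le r-\delta<r\le2\rho$, and let $K$ be real with $\|K-D^0_{\beta_c}\|_r$ smaller than a suitable constant. For every real $h\in\cA_r$ of mean zero there is a real $W$ such that
\[
\cL W-\langle\cL W\rangle=h,\qquad\|W\|_{r-\delta}\le C\delta^{-\tau}\|h\|_r .
\]
\end{lemma}

\begin{proof}
For $g$ of mean zero let $Tg=\sum_{\bn\ne0}d_{\beta_c}(\Omega\bn)^{-1}\hat g_\bn e^{\ii\bn\cdot\vartheta}$, which is real if $g$ is. By \eqref{free}, \eqref{dio} and $|e^{\ii\bk\cdot\bz}-1|\le C|\bk|$,
\[
\|Tg\|_{r-\delta}\le C\delta^{-\tau}\|g\|_r,\qquad\|\nabla_\bz Tg\|_r\le C\|g\|_r .
\]
Since $D^0_{\beta_c}\one=0$, we have $\cL Tg=g+\sum_\bz(K-D^0_{\beta_c})_\bz\nabla_\bz Tg$. The second bound involves no loss of analyticity. It shows that $g\mapsto\cL Tg-\langle\cL Tg\rangle$ is within $1/2$ of the identity on the mean-zero subspace of $\cA_r$. Let $g$ be the preimage of $h$, and take $W=Tg$.
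\end{proof}

\subsection{Newton's method}

\begin{lemma}\label{lem:zero}
For $|\lambda|<\lambda_0$ there are $\beta_c(\lambda)>0$ and a real $U\in\cA_\rho$ such that
\[
D_{\beta_c(\lambda)}U=0,\qquad\|U-\one\|_\rho+|\beta_c(\lambda)-\beta_c|\le C|\lambda| .
\]
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and let $|\lambda|\le\varepsilon$. Given a real pair $(U,\beta)$ with
\begin{equation}\label{adm}
\|U-\one\|_r+|\beta-\beta_c|\le\varepsilon,
\end{equation}
set $K=U^TD_\beta U$, $\dot K=U^T(\partial_\beta D_\beta)U$ and $F=K\one$. We want $F=0$.

Both operators are antisymmetric, so $\langle F\rangle$ and $\langle\dot K\one\rangle$ are multiples of $E$. The second is $(m'(\beta_c)+O(\varepsilon))E$ by \eqref{sector}. Hence there is a real $\gamma$, with $|\gamma|\le C\|F\|_r$, such that $h=-F-\gamma\dot K\one$ has mean zero. Since $\|K-D^0_{\beta_c}\|_r\le C\varepsilon$, Lemma \ref{lem:lin} applies and gives $W$. We have $KW=\cL W+FW$, and so $\langle\cL W\rangle=-\langle(F+F^T)W\rangle$ by \eqref{parts}. Therefore
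\[
(K+\gamma\dot K)(\one+W)=FW-\langle(F+F^T)W\rangle+\gamma\dot KW .
\]
Every term on the right is of second order. The new pair $U_+=U(\one+W)$, $\beta_+=\beta+\gamma$ has error $F_+=(\one+W)^T\big(K+\gamma\dot K+O(\gamma^2)\big)(\one+W)$. Thus, as long as $\delta^{-\tau}\|F\|_r$ is small,
\begin{equation}\label{step}
\|U_+-U\|_{r-\delta}+|\beta_+-\beta|\le C\delta^{-\tau}\|F\|_r,\qquad
\|F_+\|_{r-\delta}\le C\delta^{-\tau}\|F\|_r^2 .
\end{equation}

Start from $(\one,\beta_c)$ and iterate, with $r_\ell=\rho(1+2^{-\ell})$ and $\delta=r_\ell-r_{\ell+1}$. Let $\epsilon_\ell$ be the norm of the $\ell$-th error in $\cA_{r_\ell}$. By \eqref{sector}, $\epsilon_0\le C|\lambda|$. Suppose that $\epsilon_\ell\le2^{-(\tau+1)\ell}\epsilon_0$. Then by \eqref{step} the next correction has size at most $C2^{-\ell}\epsilon_0$, and for small $\lambda$
\[
\epsilon_{\ell+1}\le C\epsilon_0\epsilon_\ell\le2^{-\tau-1}\epsilon_\ell .
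\]
The corrections add up to at most $C|\lambda|$, so \eqref{adm} persists and the induction continues. The pairs converge in $\cA_\rho\times\RR$. In the limit $U^TD_\beta U=0$ as a function on $\TT^2$, and $U$ is invertible.
\end{proof}

\section{The propagator}\label{sec:prop}

\subsection{Conjugation by the zero modes}
From now on $U$ is given by Lemma \ref{lem:zero}, and $\mu=\min\{1,|\beta-\beta_c(\lambda)|\}$. For \emph{every} $\beta>0$ we set $K=K_\beta=U^TD_\beta U$. We define $K^{(i)}$ in the same way, with the same function $U$ and with $\Omega_i$ in place of $\Omega$; its kernel is $U(\Omega_i\bx)^TD^{(i)}(\bx,\by)U(\Omega_i\by)$. Let
\[
\hat K_\bn(\bk)=\sum_\bz\widehat{(K_\bz)}_\bn\,e^{\ii\bk\cdot\bz},\qquad s(\bk)=\hat K_0(\bk).
\]
Thus $K$ maps the plane wave $e^{\ii\bk\cdot\bx}$ to $\sum_\bn e^{\ii(\bk+\Omega\bn)\cdot\bx}\hat K_\bn(\bk)$. Antisymmetry reads $\hat K_\bn(\bk)^T=-\hat K_\bn(-\bk-\Omega\bn)$, and $K\one=0$ reads $\hat K_\bn(0)=0$ for all $\bn$. This gives the identity on which the rest of the proof depends:
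\begin{equation}\label{twozeros}
\hat K_\bn(0)=\hat K_\bn(-\Omega\bn)=0\qquad\text{for all $\bn$, when }\beta=\beta_c(\lambda).
\end{equation}

\begin{lemma}\label{lem:symb}
There are $C,\kappa>0$, independent of $\lambda_0$, such that for $\beta>0$, $\bk\in\TT^2$, $\bn\ne0$ and $\bw\in\RR^2$ with $|\bw|\le\kappa\mu$,
\begin{equation}\label{symb}
|s(\bk+\ii\bw)^{-1}|\le\frac C{\mu+|\bk|},\qquad|\hat K_\bn(\bk+\ii\bw)|\le C\lambda_0e^{-\rho|\bn|}(\mu+|\bk|).
\end{equation}
If $\mu>0$, the same bounds hold for $K^{(i)}$ when $i$ is large.
\end{lemma}

\begin{proof}
Let $\beta'=\beta\beta_c/\beta_c(\lambda)$ and $B_\beta=K_\beta-D^0_{\beta'}$. By \eqref{sector} and Lemma \ref{lem:zero}, $B_\beta$ is analytic in the sector, with $\|B_\beta\|_\rho\le C|\lambda|$. By Cauchy's estimate, $\|B_\beta-B_{\beta_c(\lambda)}\|_\rho\le C|\lambda|\mu$. The symbols of $B_{\beta_c(\lambda)}$ vanish at $\bk=0$, since $B_{\beta_c(\lambda)}\one=0$. Hence, for all $\bn$ and $|\bw|\le\mu$,
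\[
|\hat B_\bn(\bk+\ii\bw)|\le C|\lambda|e^{-\rho|\bn|}(\mu+|\bk|).
\]
For $\bn\ne0$ this is the second bound. For $\bn=0$ it gives $|s(\bk+\ii\bw)-d_{\beta'}(\bk)|\le C(\lambda_0+\kappa)(\mu+|\bk|)$. As $|\beta'-\beta_c|$ is comparable to $|\beta-\beta_c(\lambda)|$, the first bound follows from \eqref{free} when $\lambda_0$ and $\kappa$ are small.

Translations act continuously on $\cA_\rho$, so the coefficients of $K^{(i)}$ converge in $\cA_\rho$ to those of $K$. Once the difference is below $\lambda_0\mu$, it is absorbed in the estimates above.
\end{proof}

\subsection{Series expansion}
We expand $\cG=K^{-1}$ around the translation invariant operator with symbol $s$:
\begin{equation}\label{series}
\cG(\bx,\by)=\sum_{p\ge0}(-1)^p\sum_{\bn_1,\dots,\bn_p\ne0}e^{\ii\Omega(\bn_1+\dots+\bn_p)\cdot\bx}\int_{\TT^2}\frac{d\bk}{(2\pi)^2}\,e^{\ii\bk\cdot(\bx-\by)}\,\Pi_{\bn_1,\dots,\bn_p}(\bk),
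\end{equation}
where $\bk_0=\bk$, $\bk_\ell=\bk_{\ell-1}+\Omega\bn_\ell$ and
\[
\Pi_{\bn_1,\dots,\bn_p}(\bk)=s(\bk_p)^{-1}\hat K_{\bn_p}(\bk_{p-1})s(\bk_{p-1})^{-1}\cdots\hat K_{\bn_1}(\bk_0)s(\bk_0)^{-1}.
\]

\begin{lemma}\label{lem:series}
If $\mu>0$, then $K$ is invertible and $|\cG(\bx,\by)|\le Ce^{-\kappa\mu|\bx-\by|}$. The same holds for $K^{(i)}$ when $i$ is large. As $\beta\to\beta_c(\lambda)$, $\cG(\bx,\by)$ converges to the sum $\cG_c(\bx,\by)$ of the series \eqref{series} at $\beta=\beta_c(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{symb}, $|\hat K_\bn s^{-1}|\le C\lambda_0e^{-\rho|\bn|}$ for $\bn\neq0$, and the sum of these bounds is less than $1/2$. For $\mu>0$ the Neumann series therefore converges in operator norm on $\ell^2$, and its kernel is \eqref{series}. Moreover, for $|\bw|\le\kappa\mu$,
\begin{equation}\label{dom}
|\Pi_{\bn_1,\dots,\bn_p}(\bk+\ii\bw)|\le\frac C{|\bk_p|}\prod_{\ell=1}^pC\lambda_0e^{-\rho|\bn_\ell|}.
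\end{equation}
The right side does not depend on $\beta$, and its integrals over $\bk$ are summable over $p$ and the $\bn_\ell$. Shifting the contour by $\ii\bw$, with $\bw$ of length $\kappa\mu$ in the direction of $\bx-\by$, gives the decay. No property of $\Omega$ has been used, so the argument applies to $K^{(i)}$. The last statement follows from \eqref{dom} with $\bw=0$ and dominated convergence.
\end{proof}

\subsection{Asymptotics at the critical point}
For a finite nonempty set $X\subset\TT^2$ and a matrix function $f$ smooth outside $X$, let
\[
[f]_X=\sum_{|\nu|\le3}\frac1{\nu!}\sup_{\bk\notin X}\,\dist(\bk,X)^{|\nu|}\,|\partial^\nu f(\bk)| ,
\]
where $\nu$ is a multi-index. By Leibniz' rule, $[fg]_{X\cup Y}\le[f]_X[g]_Y$. The following elementary bound is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:fourier}
For $\bx\in\ZZ^2\setminus\{0\}$ we have $\big|\int_{\TT^2}e^{\ii\bk\cdot\bx}f(\bk)\,d\bk\big|\le C\,|X|\,[f]_X\,|\bx|^{-2}$.
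\end{lemma}

\begin{lemma}\label{lem:asym}
There are a matrix function $\Gamma$, smooth on $\RR^2\setminus\{0\}$ and homogeneous of degree $-1$, and numbers $v_j(\lambda)=v_j+O(\lambda)$, such that for $\bx\ne\by$
\[
\cG_c(\bx,\by)=\Gamma(\bx-\by)+O(|\bx-\by|^{-2}),\qquad
\det\Gamma(\bx)=-\frac1{4\pi^2|v_1(\lambda)x_1+\ii v_0(\lambda)x_0|^2}.
\]
\end{lemma}

\begin{proof}
Here $\beta=\beta_c(\lambda)$, so $\|K-D^0_{\beta_c}\|_\rho\le C|\lambda|$. Differentiating $ss^{-1}=\one$ and using \eqref{symb}, we get $|\partial^\nu s^{-1}(\bk)|\le C|\bk|^{-1-|\nu|}$ for $|\nu|\le3$.

\emph{The terms with $p\ge1$.} For $\bn\ne0$ let $X_\bn=\{0,-\Omega\bn\}$. Let $\delta_-$ and $\delta_+$ be the smaller and the larger of $|\bk|$ and $|\bk+\Omega\bn|$. Then $\delta_-=\dist(\bk,X_\bn)$, and $\delta_+\ge|\Omega\bn|/2\ge c|\bn|^{-\tau}$. For $|\nu|\le3$,
\[
|\partial^\nu\hat K_\bn(\bk)|\le C|\lambda|e^{-\rho|\bn|}\delta_-^{1-|\nu|}.
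\]
For $\nu=0$ this follows from \eqref{twozeros}, and otherwise it holds because $\delta_-$ is bounded. Put $M_\bn(\bk)=s(\bk+\Omega\bn)^{-1}\hat K_\bn(\bk)$. Since $|\bk|\,|\bk+\Omega\bn|=\delta_-\delta_+$, Leibniz' rule gives
\[
[M_\bn]_{X_\bn}\le C|\lambda|e^{-\rho|\bn|},\qquad[M_\bn s^{-1}]_{X_\bn}\le C|\lambda|\,|\bn|^\tau e^{-\rho|\bn|}.
\]
Now $\Pi_{\bn_1,\dots,\bn_p}(\bk)=M_{\bn_p}(\bk_{p-1})\cdots M_{\bn_2}(\bk_1)\,(M_{\bn_1}s^{-1})(\bk_0)$. This product is singular only at the $p+1$ or fewer points where some $\bk_\ell$ vanishes. By Lemma \ref{lem:fourier}, the terms with $p\ge1$ in \eqref{series} add up to at most
\[
\frac C{|\bx-\by|^2}\sum_{p\ge1}(p+1)\sum_{\bn_1,\dots,\bn_p}|\bn_1|^\tau\prod_{\ell=1}^pC|\lambda|e^{-\rho|\bn_\ell|}\le\frac{C|\lambda|}{|\bx-\by|^2}.
\]

\emph{The term with $p=0$.} The trigonometric polynomial $s$ has real coefficients and $s(0)=0$. So $s(\bk)=\ii a(\bk)+O(|\bk|^2)$, with $a$ real and linear. Write $\det(\ii a(\bk))=\bk\cdot Q\bk$, with $Q$ real symmetric. By \eqref{det}, $Q=\diag(v_1^2,v_0^2)+O(\lambda)$, which is positive definite.

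Let $\chi$ be a smooth cutoff, supported in $|\bk|<1$ and equal to $1$ near $0$. Near $0$ we have $s^{-1}-(\ii a)^{-1}=s^{-1}(\ii a-s)(\ii a)^{-1}$. Hence $[s^{-1}-\chi(\ii a)^{-1}]_{\{0\}}\le C$, and Lemma \ref{lem:fourier} applies to this difference. On $\RR^2$, the function $(1-\chi)(\ii a)^{-1}$ has integrable second derivatives, so its Fourier transform is $O(|\bx|^{-2})$. Up to $O(|\bx-\by|^{-2})$, the term $p=0$ is therefore $\Gamma(\bx-\by)$, where $\Gamma$ is the inverse Fourier transform on $\RR^2$ of $(\ii a(\bk))^{-1}=\adj a(\ii\bk)/(\bk\cdot Q\bk)$. Explicitly,
\[
\Gamma(\bx)=\adj a(\bu),\qquad\bu=-\frac{Q^{-1}\bx}{2\pi\sqrt{\det Q}\;\bx\cdot Q^{-1}\bx},
\]
where $\bu$ is the gradient of the logarithmic fundamental solution of $-\nabla\cdot Q\nabla$. Thus
\[
\det\Gamma(\bx)=-\bu\cdot Q\bu=-\frac1{4\pi^2(Q_{11}x_0^2-2Q_{01}x_0x_1+Q_{00}x_1^2)} .
\]
This has the stated form, with $v_1(\lambda)=\sqrt{Q_{00}}$ and $v_0(\lambda)=(\sqrt{\det Q}+\ii Q_{01})/\sqrt{Q_{00}}$.
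\end{proof}

\section{Energy-energy correlations}\label{sec:energy}

We now prove Theorem \ref{main}.

\subsection{Away from the critical temperature}
Let $\beta\ne\beta_c(\lambda)$. Then $D$ is invertible with $G=U\cG U^T$, and likewise $D^{(i)}$ for large $i$. By Lemma \ref{lem:series} the hypothesis of Lemma \ref{lem:limit} holds, which proves (1). For $\bx=\bx_1-\bx_2\ne0$, formula \eqref{loop} becomes
\begin{equation}\label{loop2}
S(b_1,b_2)=-\tfrac12(1-t_{b_1}^2)(1-t_{b_2}^2)\tr(\cG\,T_{b_1}\cG\,T_{b_2}),\qquad T_b=U^T(\partial_bD)U .
\end{equation}
For $b=(\by,j)$, the matrix $T_b$ is bounded, antisymmetric, and supported on the three sites $\by$, $\by+\be_0$, $\by+\be_1$. Since $1-t_b^2\le4e^{-c\beta}$, we obtain
\[
|S(b_1,b_2)|\le Ce^{-c\beta}e^{-\kappa\mu|\bx|}.
\]
This gives the first bound in \eqref{decay}. For the second, with a smaller $\kappa$, put $\Delta=|\beta-\beta_c(\lambda)|$. If $\Delta\le1$, use $\Delta|\bx|\ge(\Delta|\bx|)^{1/2}-1$. If $\Delta>1$, use $\beta+|\bx|\ge2(\Delta|\bx|)^{1/2}-C$. For $\bx=0$ both bounds follow from $|S|\le1$. This proves (2).

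\subsection{At the critical temperature}
By Lemma \ref{lem:series}, the limit of $S$ as $\beta\to\beta_c(\lambda)$ exists. It is given by \eqref{loop2}, with $\cG_c$ in place of $\cG$ and the weights evaluated at $\beta_c(\lambda)$.

For $b=(\by,j)$, the sum of all the $2\times2$ blocks of $T_b$ is antisymmetric, so it equals $\zeta_j(\Omega\by)E$. The real function $\zeta_j$ is a polynomial in translates of the weights and of the entries of $U$, hence analytic on $\TT^2$. For $\lambda=0$, \eqref{action} gives $\zeta_j=1+\bar t_{1-j}$. In general $\zeta_j=1+\bar t_{1-j}+O(\lambda)$, by Lemma \ref{lem:zero}.

Let $|\bx|$ be large and write $\Gamma=\Gamma(\bx)$. By Lemma \ref{lem:asym}, $\cG_c(\by_1,\by_2)=\Gamma+O(|\bx|^{-2})$ for $\by_1$ in the support of $T_{b_1}$ and $\by_2$ in that of $T_{b_2}$. By antisymmetry, $\cG_c(\by_2,\by_1)=-\Gamma^T+O(|\bx|^{-2})$. Using $\Gamma^TE\Gamma=(\det\Gamma)E$ and $\tr E^2=-2$, we find
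\[
\tr(\cG_cT_{b_1}\cG_cT_{b_2})=2\,\zeta_{j_1}(\Omega\bx_1)\,\zeta_{j_2}(\Omega\bx_2)\det\Gamma+O(|\bx|^{-3}).
\]
Insert this in \eqref{loop2} and use the value of $\det\Gamma$. The result is \eqref{crit}, with
\[
Z_j(\lambda,\vartheta)=\frac{\zeta_j(\vartheta)}{2\pi}\Big[1-\tanh^2\Big(\beta_c(\lambda)J^{(j)}\big(1+\lambda\phi^{(j)}(\vartheta+\theta_j)\big)\Big)\Big]=Z_j+O(\lambda).
\]
For bounded $|\bx|$ the estimate on $R$ is trivial. This proves (3) and completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{lem:fourier}}\label{app}

Let $\bh=\pi\bx/|\bx|^2$ and $\Delta_\bh f=f(\cdot+\bh)-f$. Applying $\Delta_\bh$ to $f$ multiplies the integral by $e^{-\ii\bh\cdot\bx}-1=-2$. It is therefore enough to show that $\|\Delta_\bh^3f\|_{L^1}\le C|X|[f]_X|\bh|^2$.

The set where $\dist(\bk,X)\le6|\bh|$ has area at most $C|X||\bh|^2$, and on it $|\Delta^3_\bh f|\le8[f]_X$. For any other $\bk$, the segment from $\bk$ to $\bk+3\bh$ stays at distance at least $\frac12\dist(\bk,X)$ from $X$. Hence $|\Delta_\bh^3f(\bk)|\le C[f]_X|\bh|^3\dist(\bk,X)^{-3}$. The integral of this bound over $\dist(\bk,X)>6|\bh|$ is at most $C|X|[f]_X|\bh|^2$. \qed

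\end{document}
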